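\documentclass[reqno,12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\K}{\mathbb{F}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\Int}{\mathbf{I}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fact}{Fact}
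\DeclareMathOperator{\udim}{\underline{dim}}

\title{Harder-Narasimhan Barcodes of Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what Harder-Narasimhan (HN) filtrations, taken along all central charges at once, record about an arbitrary persistence module. There are four main results: (1) every quiver representation has a unique signed barcode, with stable representations as bars, which carries exactly the information in its HN graded objects; (2) we characterise the matrix rank invariants that HN types determine, and deduce that over a perfect field HN types are complete on a finite poset if and only if it is representation-finite; (3) HN types distinguish each interval-decomposable 2-parameter module from every other module, and do so robustly, with constants independent of the dimension; and (4) after one subdivision of the grid, they determine the generalised rank invariant of every 2-parameter module.
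\end{abstract}

\maketitle

\section{Introduction}

Harder and Narasimhan showed that a vector bundle on a curve is assembled in exactly one way from semistable bundles of decreasing slope \cite{HN}. Each semistable piece can be broken further into stable ones, and the direct sum of these stable factors is well defined \cite{Ses}. Both constructions are available for quiver representations \cite{King,Rud}, where they depend on a real-valued function on the vertices called a central charge. The dimension vectors which occur, as the central charge varies, are encoded by the polytope of Baumann, Kamnitzer and Tingley \cite{BKT}.

Fersztand, Jacquard, Nanda and Tillmann \cite{FJNT} brought these ideas to multiparameter persistence, where no complete discrete invariant exists \cite{CZ}. They proved that HN types refine the rank invariant, and they found complete sets of central charges for zigzag modules, rectangle-decomposable modules and certain ladder modules. Metric stability \cite{Fer} and algorithms \cite{FJ} have followed. Each of these completeness theorems compares two members of a family whose indecomposables are known in advance. They leave open the basic question of what HN theory records about an \emph{arbitrary} module, and how this compares with other invariants such as signed barcodes \cite{BOO}, generalised persistence diagrams \cite{KM} and homological approximations \cite{BBH,AENY}. We answer that question here.

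\subsection*{Outline and summary of results}

Let $V$ be a representation of a finite quiver over any field. For a central charge $\alpha$, write $\gr_\alpha V$ for the direct sum of the stable factors of all the pieces of the HN filtration of $V$. This graded object determines the HN type along $\alpha$. Call a representation \emph{stable} if it is $\alpha$-stable for at least one $\alpha$; interval modules are examples. Our first result is proved in Section~\ref{sec:barcode}.

\begin{theorem*}[\textbf{A}]
Every representation $V$ has a unique finitely supported integer-valued function $\beta_V$ on isomorphism classes of stable representations such that
\[
[\gr_\alpha V]=\sum_S \beta_V(S)\,[\gr_\alpha S]\qquad\text{for every central charge }\alpha.
\]
Two representations have isomorphic graded objects along all central charges if and only if their functions $\beta$ agree.
\end{theorem*}

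We call $\beta_V$ the \textbf{HN barcode} of $V$. It is the usual barcode when $V$ is interval-decomposable, but it exists with no assumption on the representation type. In particular, the HN polytope of every representation is a signed Minkowski sum of HN polytopes of stable ones. The closest precedent is the theorem of Padrol, Pilaud and Ritter \cite{PPR} that shard polytopes form a basis for deformed permutahedra. Shard polytopes are HN polytopes of thin representations of a doubled type $\mathbb A$ quiver \cite{ABD+}.

Many invariants used in persistence are \emph{matrix invariants}, meaning integer combinations of ranks of block matrices built from the structure maps. Such an invariant can be written uniquely as $\sum_X c_X\dim\Hom(X,-)$, with $X$ ranging over indecomposables. Section~\ref{sec:complete} decides which of them HN types can see.

\begin{theorem*}[\textbf{B}]
For an acyclic quiver with relations, a matrix invariant is determined by the HN types if and only if every $X$ with $c_X\neq0$ is $\tau$-rigid. The HN types are complete if and only if every indecomposable is stable. For persistence modules over a finite poset and a perfect field, this happens exactly when the poset is representation-finite.
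\end{theorem*}

The ``if'' half of the first sentence is due to Fei \cite{Fei}. The converse rests on the behaviour of graded objects along almost split sequences, which parallels known identities for $F$-polynomials and their Newton polytopes \cite{DG,BM+}.

Grids are usually of infinite type, so one must ask which individual modules are pinned down by their HN types. The answer in Section~\ref{sec:recognition} is phrased using the number $f_V(\alpha)$, the largest value of $\sum_x\alpha(x)\dim U_x$ over subrepresentations $U\subset V$. It can be read off from the HN type along $\alpha$.

\begin{theorem*}[\textbf{C}]
Fix a grid with $n$ vertices. Let $W$ be an interval-decomposable module if the grid has two parameters, or a rectangle-decomposable module in any number of parameters. Let $V$ be an arbitrary module.
\begin{enumerate}
\item If $W\ne0$ has $k$ distinct bars, there are $O(kn^4)$ central charges, depending only on those bars, such that $V\simeq W$ whenever the HN types of $V$ and $W$ agree along them.
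\item There are a finite set $A$ of central charges and a constant $C$, depending only on the grid, such that $V\simeq U\oplus V'$ and $W\simeq U\oplus W'$ with
\[
\dim V'+\dim W'\le C\cdot\max_{\alpha\in A}|f_V(\alpha)-f_W(\alpha)|.
\]
\end{enumerate}
\end{theorem*}

The point is that nothing is assumed about $V$. By contrast, the completeness results of \cite{FJNT} require both modules to lie in the given family. The same is true of Cao's theorem \cite{Cao} that two $\tau$-rigid modules with equal polytopes are isomorphic. The generalised rank invariant has no such recognition property. One consequence of Theorem C is that a 2-parameter module is interval-decomposable if and only if all its stable factors are intervals.

The published version of \cite{FJNT} shows that HN types along central charges supported at single vertices are incomparable with the generalised rank invariant. Section~\ref{sec:gri} shows that general central charges remove this defect. Let $V^\sharp$ be the module obtained from $V$ by repeating every row and column of the grid.

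\begin{theorem*}[\textbf{D}]
For every interval $I$ in a 2-parameter grid there are explicit central charges $\alpha_I$ and $\omega_I$ such that the generalised rank of any module $V$ over $I$ is
\[
\rk_I V=f_{V^\sharp}(\alpha_I)+f_{V^\sharp}(\omega_I)-f_{V^\sharp}(\alpha_I+\omega_I).
\]
\end{theorem*}

For general intervals in three parameters, both Theorem C and Theorem D fail (Remark~\ref{rem:three}).

\section{HN types of quiver representations}\label{sec:prelim}

This section fixes notation and collects standard facts. We refer to \cite{ARS,ASS} for background in representation theory.

\subsection{Quiver representations}
Throughout, $Q$ is a finite quiver with vertex set $Q_0$, and representations are finite-dimensional over a field $\K$. We write $|V|=\sum_x\dim V_x$ and $\hom(V,W)=\dim\Hom(V,W)$. A representation is \textbf{thin} if $\dim V_x\le1$ for all $x$. A thin indecomposable has endomorphism ring $\K$.

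A \textbf{central charge} is a function $\alpha:Q_0\to\bbR$, with norm $\|\alpha\|=\max_x|\alpha(x)|$. Real numbers are regarded as constant central charges, and $\delta_x$ is the indicator function of the vertex $x$. We put
\[
\alpha(V)=\sum_x\alpha(x)\dim V_x,\qquad \mu_\alpha(V)=\alpha(V)/|V|,
\]
and use the same notation for dimension vectors. A nonzero $V$ is \textbf{$\alpha$-semistable} if $\mu_\alpha(U)\le\mu_\alpha(V)$ for all $0\ne U\subsetneq V$. It is \textbf{$\alpha$-stable} if these inequalities are strict.

\subsection{HN filtrations and graded objects}
Each $V$ has a unique HN filtration along $\alpha$. Its successive quotients, which we call \emph{layers}, are $\alpha$-semistable with strictly decreasing slopes. The \textbf{HN type} lists their dimension vectors.

The $\alpha$-semistable representations of a given slope form, together with $0$, an abelian category closed under extensions. Its simple objects are the $\alpha$-stable ones \cite{King,Rud}. Hence $V$ admits an \textbf{$\alpha$-series}, that is, a filtration with $\alpha$-stable quotients of weakly decreasing slope. Every $\alpha$-series refines the HN filtration. By the Jordan-H\"older theorem, the direct sum $\gr_\alpha V$ of its quotients does not depend on the series. HN types and graded objects are both additive under direct sums.

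Write $V_\alpha^{>\lambda}$ for the step of the HN filtration built from the layers of slope greater than $\lambda$. It is the unique subrepresentation $U\subset V$ such that
\begin{equation}\label{eq:torsion}
\begin{gathered}
\text{every nonzero quotient of $U$ has slope $>\lambda$, and}\\
\text{every nonzero subrepresentation of $V/U$ has slope $\le\lambda$.}
\end{gathered}
\end{equation}
Each of these two properties is preserved by extensions. A map from a representation with the first property to one with the second is zero. It follows that morphisms carry $V_\alpha^{>\lambda}$ into $W_\alpha^{>\lambda}$, and that
\begin{equation}\label{eq:monotone}
V_\alpha^{>\lambda}\subset V_{\alpha'}^{>\lambda'}\qquad\text{whenever }\alpha-\lambda\le\alpha'-\lambda'\text{ at every vertex.}
\end{equation}

The \textbf{HN polytope} of $V$ is the convex hull of the dimension vectors of its subrepresentations \cite{BKT}. Its support function is
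\[
f_V(\alpha)=\max_{U\subset V}\alpha(U).
\]
If $U=V_\alpha^{>0}$ and $U'\subset V$, then \eqref{eq:torsion} gives $\alpha(U')\le\alpha(U\cap U')\le\alpha(U)$, and the second inequality is strict unless $U\subset U'$. So $V_\alpha^{>0}$ is the smallest subrepresentation attaining $f_V(\alpha)$. As $V_\alpha^{>\lambda}=V_{\alpha-\lambda}^{>0}$, the function $f_V$ and the collection of all HN types of $V$ determine each other.

\subsection{Rigid presentations}\label{ssec:rigid}
Outside Section~\ref{sec:barcode}, we take $Q$ to be acyclic. We work in the category $\cC$ of representations satisfying a fixed set of relations, each a linear combination of parallel paths of length at least two. Persistence modules over a finite poset form such a category, on the Hasse quiver. Since $\cC$ is closed under subquotients, the constructions above stay inside it.

Let $\phi:P^1\to P^0$ be a map between projectives of $\cC$, with cokernel $X$. The map
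\[
\phi_V:\Hom(P^0,V)\longrightarrow\Hom(P^1,V)
\]
has kernel $\Hom(X,V)$. It is a block matrix whose entries are fixed linear combinations of structure maps of $V$, and every such block matrix arises from some $\phi$. The \textbf{weight} of $\phi$ is the integer-valued central charge $g$ given by $g(V)=\hom(P^0,V)-\hom(P^1,V)$.

We call $X$ \textbf{$\tau$-rigid} if it has a presentation $\phi$ for which $\phi_X$ is surjective, or equivalently $\hom(X,X)=g(X)$. This holds if and only if $\Hom(X,\tau X)=0$, where $\tau$ is the Auslander-Reiten translate; see \cite[Proposition 2.4]{AIR}, whose proof works over any field. The following lemma is essentially in \cite{Fei}.

\begin{lemma}\label{lem:fei}
Let $U\subset V$ be the sum of the images of all maps $X\to V$. If $\phi_U$ is surjective, then $f_V(g)=\hom(X,V)$. This holds for every $V$ when $\phi_X$ is surjective.
\end{lemma}
\begin{proof}
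Every $U'\subset V$ satisfies $g(U')\le\hom(X,U')\le\hom(X,V)$. Both inequalities are equalities for $U'=U$ when $\phi_U$ is surjective. Finally, $U$ is a quotient of a power of $X$ and $P^1$ is projective, so $\phi_U$ is surjective whenever $\phi_X$ is.
\end{proof}

\section{The HN barcode}\label{sec:barcode}

Here $Q$ is any finite quiver. Let $K$ be the free abelian group on the isomorphism classes of indecomposables. Each $V$ has a class $[V]\in K$, and $\gr_\alpha$ extends to an endomorphism of $K$. Let $\cS$ be the set of isomorphism classes of stable representations. For $S\in\cS$, put
\[
D(S)=\{\alpha\mid S\text{ is }\alpha\text{-stable}\}.
\]
This set is cut out by finitely many strict linear inequalities, so it is open and convex.

\subsection{Crossing a wall}
For $\xi\in K$, let $c_\alpha(\xi,S)$ be the coefficient of $[S]$ in $\gr_\alpha\xi$. It vanishes unless $\alpha\in D(S)$. Define the set of \textbf{stable factors}
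\[
\Fact(\xi)=\{S\in\cS\mid c_\alpha(\xi,S)\ne0\text{ for some }\alpha\}.
\]

\begin{lemma}\label{lem:wall}
Let $\xi\in K$.
\begin{enumerate}
\item The set $\Fact(\xi)$ is finite.
\item Every $\alpha$ has a neighbourhood on which $\gr_\alpha(\gr_{\alpha'}\xi)=\gr_\alpha\xi$ for all $\alpha'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\xi=[V]$. Let $E$ be the finite set of nonzero dimension vectors bounded above by $\udim V$. Whether a filtration of $V$ is an $\alpha$-series depends only on the order relations among the numbers $\mu_\alpha(e)$ for $e\in E$. So $\gr_\alpha V$ takes finitely many values, which proves (1).

For $\alpha'$ near $\alpha$ and $e,e'\in E$, the inequality $\mu_{\alpha'}(e)\le\mu_{\alpha'}(e')$ implies $\mu_\alpha(e)\le\mu_\alpha(e')$. Therefore the quotients $T_1,\dots,T_r$ of an $\alpha'$-series of $V$ are $\alpha$-semistable, and their $\alpha$-slopes weakly decrease. Refining this filtration by an $\alpha$-series of each $T_i$ gives an $\alpha$-series of $V$. Hence $\gr_\alpha V\simeq\bigoplus_i\gr_\alpha T_i$, which is (2).
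\end{proof}

The multiplicity of a stable factor usually varies with the central charge. The next result shows that this cannot happen for the largest factors, even for a signed combination of representations.

\begin{prop}\label{prop:constant}
If $S$ has maximal total dimension in $\Fact(\xi)$, then $\alpha\mapsto c_\alpha(\xi,S)$ is constant on $D(S)$.
\end{prop}
\begin{proof}
Fix $\alpha\in D(S)$. For $\alpha'$ close to $\alpha$, Lemma~\ref{lem:wall} gives
\[
c_\alpha(\xi,S)=\sum_{T\in\Fact(\xi)}c_{\alpha'}(\xi,T)\cdot c_\alpha([T],S).
\]
If $c_\alpha([T],S)\ne0$, then $S$ is a subquotient of $T$. Since $|T|\le|S|$, this forces $T\simeq S$. As $c_\alpha([S],S)=1$, we obtain $c_\alpha(\xi,S)=c_{\alpha'}(\xi,S)$. The function is thus locally constant on the connected set $D(S)$.
\end{proof}

\subsection{Existence and uniqueness}
We can now prove Theorem A.

\begin{theorem}\label{thm:barcode}
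For every representation $V$ there is a unique finitely supported function $\beta_V:\cS\to\bbZ$ such that
\[
\gr_\alpha[V]=\sum_{S\in\cS}\beta_V(S)\gr_\alpha[S]\qquad\text{for all }\alpha.
\]
Every $S$ with $\beta_V(S)\ne0$ is reached from $V$ by repeatedly passing to a stable factor, and so is a subquotient of $V$. Moreover, $\beta_V=\beta_W$ if and only if $\gr_\alpha V\simeq\gr_\alpha W$ for all $\alpha$.
\end{theorem}
\begin{proof}
Start with $\xi=[V]$. If $\Fact(\xi)$ is nonempty, choose $S$ in it of maximal dimension. Let $c$ be the constant value from Proposition~\ref{prop:constant}, and replace $\xi$ by $\xi'=\xi-c[S]$. Then $c_\alpha(\xi',S)=0$ for every $\alpha$. Any element of $\Fact(\xi')$ that is not in $\Fact(\xi)$ is a stable factor of $S$ of smaller dimension.

Each such step lowers either the maximal dimension in $\Fact(\xi)$ or the number of elements attaining it. So the process ends with $\Fact(\xi)$ empty, meaning that $\gr_\alpha\xi=0$ for all $\alpha$. The subtracted terms define $\beta_V$, and they have the stated provenance.

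For uniqueness, consider a nonzero finite combination $\xi=\sum_S n_S[S]$. Choose $S$ of maximal dimension with $n_S\ne0$, and choose $\alpha\in D(S)$. No other term of $\xi$ has $S$ as a subquotient, so $c_\alpha(\xi,S)=n_S\neq0$. The last assertion follows from existence and uniqueness.
\end{proof}

By uniqueness, $\beta_{V\oplus W}=\beta_V+\beta_W$, and the barcode of a stable $S$ is $[S]$. Let $V^+$ and $V^-$ be the direct sums of stable representations given by the positive and negative parts of $\beta_V$. Then $V\oplus V^-$ and $V^+$ have the same graded objects, and hence the same HN types. This has the following consequence.

\begin{cor}\label{cor:linear}
If $\psi$ is an additive invariant with values in an abelian group, and $\psi$ is determined by the HN types, then $\psi(V)=\sum_S\beta_V(S)\,\psi(S)$. In particular $f_V=\sum_S\beta_V(S)f_S$.
\end{cor}

\begin{ex}\label{ex:thin}
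Every thin indecomposable $B$ is stable. Let $\alpha$ be the sum of $\delta_x-\delta_y$ over the edges $x\to y$ on which $B$ is nonzero, so that $\alpha(B)=0$. For $0\ne U\subsetneq B$, none of these edges leaves the support of $U$, and at least one enters it. Hence $\alpha(U)<0$. It follows that the HN barcode of an interval-decomposable module, over any finite poset, is its usual barcode.
\end{ex}

\section{Matrix invariants and completeness}\label{sec:complete}

We return to the category $\cC$ of Section~\ref{ssec:rigid}. Recall that every non-projective indecomposable $X$ ends an almost split sequence
\begin{equation}\label{eq:ar}
0\longrightarrow\tau X\longrightarrow E\longrightarrow X\longrightarrow0.
\end{equation}
This sequence does not split. Every map to $X$ which is not a split epimorphism lifts to $E$, and every map from $\tau X$ which is not a split monomorphism extends to $E$ \cite[Chapter V]{ARS}. Consequently, for indecomposable $Z$,
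\begin{equation}\label{eq:dual}
\hom(Z,X\oplus\tau X)-\hom(Z,E)\ne0\quad\Longleftrightarrow\quad Z\simeq X.
\end{equation}

\subsection{Almost split sequences}
Many of these sequences are invisible to HN theory.

\begin{prop}\label{prop:ar}
If the indecomposable $X$ is not $\tau$-rigid, then $E$ and $X\oplus\tau X$ have the same HN barcode.
\end{prop}
\begin{proof}
Fix $\alpha$ and $\lambda$, and abbreviate $tV=V_\alpha^{>\lambda}$ and $X'=\tau X$. We construct $E'\subset E$ with $E'\cap X'=tX'$ whose image in $X$ is $tX$.

If $tX\ne X$, the inclusion of $tX$ lifts to a map $s:tX\to E$. In this case take $E'=tX'\oplus s(tX)$. Suppose instead that $tX=X$. There is a nonzero map $X\to X'$, and it lands in $tX'$. So the projection $X'\to X'/tX'$ is not injective, and it therefore extends to $E$. Take $E'$ to be the kernel of this extension.

In both cases $E'$ is an extension of $tX$ by $tX'$, while $E/E'$ is an extension of $X/tX$ by $X'/tX'$. By \eqref{eq:torsion} we get $E'=tE$, so $t$ keeps \eqref{eq:ar} exact. This holds for every $\lambda$. Hence the layers of $X'$, $E$ and $X$ of any given slope form a short exact sequence, and $\gr_\alpha E\simeq\gr_\alpha X\oplus\gr_\alpha X'$.
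\end{proof}

\begin{ex}\label{ex:triangle}
Consider the quiver with edges $x\to y\to z$ and $x\to z$, without relations. Let $V$ have dimension vector $(1,2,1)$, with these three edges acting by $(1,0)^{\mathsf T}$, $(0,1)$ and $1$. Let $X$ and $X'$ have dimension vector $(1,1,1)$ and identity maps, except that $x\to y$ is zero on $X$ and $y\to z$ is zero on $X'$. Let $B$ be the thin indecomposable supported on $\{x,z\}$. The almost split sequence ending at $X$ is $0\to X'\to V\oplus B\to X\to0$. There is a nonzero map $X\to X'$ through the simple representation at $y$. Thus $\beta_V=[X]+[X']-[B]$, so negative multiplicities do occur.
\end{ex}

\subsection{What HN types determine}
A \textbf{matrix invariant} is an integer combination of functions $V\mapsto\operatorname{rank}\phi_V$. Since $\operatorname{rank}\phi_V=\hom(P^0,V)-\hom(\coker\phi,V)$, these are exactly the finite sums
\[
\psi=\sum_X c_X\hom(X,-)
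\]
over indecomposables $X$, with integer coefficients. The coefficients are unique. Indeed, \eqref{eq:dual} recovers $c_X$ for non-projective $X$, and evaluation on simple representations recovers the rest. The next three statements make up Theorem B.

\begin{theorem}\label{thm:matrix}
The following are equivalent for a matrix invariant $\psi$:
\begin{enumerate}
\item $\psi$ is determined by the HN types;
\item $\psi$ is determined by the HN barcode;
\item every $X$ with $c_X\ne0$ is $\tau$-rigid.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:fei} shows that (3) implies (1). The barcode determines the HN types, so (1) implies (2). If (2) holds and $X$ is not $\tau$-rigid, then $\psi(E)=\psi(X\oplus\tau X)$ by Proposition~\ref{prop:ar}. Now \eqref{eq:dual} gives $c_X=0$.
\end{proof}

\begin{theorem}\label{thm:complete}
The following are equivalent:
\begin{enumerate}
\item the HN types along all central charges form a complete invariant on $\cC$;
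\item the HN barcode is a complete invariant on $\cC$;
\item every indecomposable in $\cC$ is $\tau$-rigid;
\item every indecomposable in $\cC$ is stable.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{prop:ar}. Under (3), the HN types of $V$ determine $\hom(X,V)$ for every $X$. These numbers determine $V$ by Auslander's theorem (see \cite{Bon}), which gives (1). Under (2) we have $V\oplus V^-\simeq V^+$ for every $V$, which gives (4). Under (4), the barcode lists the indecomposable summands, which gives (2).
\end{proof}

\begin{cor}\label{cor:poset}
Let $P$ be a finite poset and $\K$ a perfect field. The HN types are complete on $P$-persistence modules if and only if there are finitely many indecomposables. In that case a finite set of central charges is complete.
\end{cor}
\begin{proof}
We must show that finite type is equivalent to condition (3) of Theorem~\ref{thm:complete}. The weights of the indecomposables then form a complete finite set, by Lemma~\ref{lem:fei}.

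First we reduce to the algebraic closure $\overline\K$. As $\K$ is perfect, taking the summands of $Y\otimes\overline\K$ gives a bijection between indecomposables $Y$ over $\K$ and Galois orbits of indecomposables over $\overline\K$. These orbits are finite. The minimal presentations of conjugate modules have equal weights, and a $\tau$-rigid module is determined by this weight \cite[Theorem 5.5]{AIR}. So $Y$ is $\tau$-rigid if and only if the members of its orbit are. We may therefore assume that $\K$ is algebraically closed, and also that $P$ is connected.

If all indecomposables are $\tau$-rigid, there are finitely many by \cite[Theorem 1.1]{MP}. Conversely, suppose there are finitely many. We check the \emph{separation condition}: for every $x$, distinct components of $P_{>x}$ lie in distinct components of $P\setminus P_{\le x}$.

Suppose this fails at $x$. Take a shortest path in the comparability graph of $P\setminus P_{\le x}$ which joins distinct components of $P_{>x}$. It has at least one interior vertex, and its interior vertices are incomparable with $x$. Together with $x$, it forms an induced cycle of length at least four. This full subposet is a quiver of type $\widetilde{\mathbb A}$ without relations, which has infinitely many indecomposables. Left Kan extension to $P$ is fully faithful, so we have a contradiction.

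The separation condition implies that the Auslander-Reiten quiver has a postprojective component \cite[Theorem IX.4.5]{ASS}. In finite type this component contains every indecomposable, so no indecomposable lies on a cycle of nonzero non-isomorphisms between indecomposables \cite[IV.5.4 and IX.1.1]{ASS}. A nonzero map $X\to\tau X$ would create such a cycle through \eqref{eq:ar}.
\end{proof}

For example, by \cite{EH}, HN types are complete on the commutative ladder with $\ell+1$ rungs exactly when $\ell\le3$. This holds over every perfect field, including $\bbZ/2$.

\section{HN types of interval-decomposable modules}\label{sec:recognition}

We now prove Theorem C. The main step bounds from below the multiplicity of a direct summand in an arbitrary module, using HN types alone.

\subsection{Birigid representations}
Call a thin indecomposable $B\in\cC$ \textbf{birigid} if both $B$ and its linear dual are $\tau$-rigid. Here the dual is a representation of the opposite quiver with the opposite relations. By Lemma~\ref{lem:fei} and its dual, there are central charges $g$ and $h$ with $g(B)=h(B)=1$ such that, for every $V$,
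\begin{equation}\label{eq:gh}
\hom(B,V)=\max_{U\subset V}g(U),\qquad\hom(V,B)=\max_{U\subset V}h(V/U).
\end{equation}
Set $\kappa=\max(\|g\|,\|h\|)\ge1$.

A \emph{grid} is a finite product of finite chains. An \emph{interval} $I$ is a nonempty connected convex subset, and $\Int[I]$ denotes its interval module. In two parameters, list the minimal elements $a_1,\dots,a_p$ of $I$ from left to right, and put $r_i=a_i\vee a_{i+1}$. The elements $a_i$ lying below a given point have consecutive indices.

Each $r_i$ lies in $I$. Otherwise, by convexity, no element of $I$ would lie above both some $a_k$ with $k\le i$ and some $a_l$ with $l>i$, and $I$ would be disconnected.

\begin{lemma}\label{lem:intervals}
Interval modules on a 2-parameter grid, and rectangle modules on any grid, are birigid with $\kappa=1$.
\end{lemma}
\begin{proof}
Let $I^\uparrow$ be the up-closure of $I$. In two parameters, $\Int[I]$ has one generator at each $a_i$. It has a relation at each $r_i$ identifying the two adjacent generators, and one relation at each minimal element of $I^\uparrow\setminus I$. The weight $g$ of this presentation has $\|g\|=1$ and
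\[
g(\Int[I])=p-(p-1)=1=\hom(\Int[I],\Int[I]).
\]
So $\Int[I]$ is $\tau$-rigid. A rectangle module has one generator, and relations at distinct points outside the rectangle, so the same equality holds. Reversing the grid deals with the duals.
\end{proof}

The following lemma says that maps from $B$ into a layer of small slope are as injective as they can be.

\begin{lemma}\label{lem:inject}
Let $B$ be birigid with $|B|=b$. Let $\eta>0$, and let $\alpha$ satisfy $\alpha(B)=0$.
\begin{enumerate}
\item Suppose $B$ is $(\alpha-\eta g)$-semistable and every nonzero subrepresentation of $Y$ has $\alpha$-slope less than $\eta/b^2$. Then evaluation $B\otimes\Hom(B,Y)\to Y$ is injective.
\item Suppose $B$ is $(\alpha+\eta h)$-semistable and every nonzero quotient of $Y$ has $\alpha$-slope greater than $-\eta/b^2$. Then $Y\to B\otimes\Hom(Y,B)^*$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
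The statements are dual, so we prove (1). Put $H=\Hom(B,Y)$, and suppose that the kernel $L\subset B\otimes H$ is nonzero. Since $\End B=\K$, evaluation becomes an isomorphism after applying $\Hom(B,-)$. Hence $\Hom(B,L)=0$, and so $g(L)\le0$ by \eqref{eq:gh}. The representation $B\otimes H$ is $(\alpha-\eta g)$-semistable of slope $-\eta/b$. Therefore
\[
\alpha(L)\le\eta\,g(L)-\eta|L|/b\le-\eta|L|/b.
\]
As $B$ is thin, $L$ is contained in $B\otimes H'$ for a subspace $H'\subset H$ of dimension at most $|L|$. The quotient $Z=(B\otimes H')/L$ embeds in $Y$. It satisfies $\alpha(Z)\ge\eta|L|/b>0$ and $|Z|\le b|L|$. So its slope is at least $\eta/b^2$, a contradiction.
\end{proof}

For a finite set $A$ of central charges, write $\Delta_A(V,W)=\max_{\alpha\in A}|f_V(\alpha)-f_W(\alpha)|$. By a \emph{thin vector} we mean a nonzero dimension vector with entries in $\{0,1\}$.

\begin{lemma}\label{lem:gradient}
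Suppose $\theta(d)\ne0$ for every thin vector $d$, and put $\rho=\frac12\min_d|\theta(d)|$. Let $A$ contain $\theta$ and all $\theta\pm\rho\delta_x$. If $W$ is a direct sum of thin representations, then for every $V$ and every vertex $x$,
\[
\big|\dim(V_\theta^{>0})_x-\dim(W_\theta^{>0})_x\big|\le2\Delta_A(V,W)/\rho.
\]
\end{lemma}
\begin{proof}
We have $f_V(\theta\pm\rho\delta_x)\ge f_V(\theta)\pm\rho\dim(V_\theta^{>0})_x$. The perturbation changes no sign $\theta(d)$, so by \eqref{eq:torsion} it does not change $W_\theta^{>0}$. The corresponding inequalities for $W$ are therefore equalities. Subtracting them gives the claim.
\end{proof}

\subsection{Detecting a direct summand}
Let $m_B(V)$ be the multiplicity of $B$ as a direct summand of $V$. Since $\End B=\K$, it is the rank of the composition pairing
\begin{equation}\label{eq:pairing}
\Hom(B,V)\times\Hom(V,B)\longrightarrow\K.
\end{equation}
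We will move along a segment inside $D(B)$. At one end, HN types count the maps $B\to V$ which survive in the layer of $V$ with the same slope as $B$. At the other end, they count the maps $V\to B$ which survive there. It then remains to show that few maps are lost along the way.

\begin{prop}\label{prop:summand}
Let $B$ be birigid with $|B|=b$. There are a set $A_B$ of $O(\kappa^2b^4)$ central charges, a finite set $A'_B$ of central charges and a constant $C_B$ with the following properties. Let $W$ be a direct sum of thin indecomposables, each of total dimension at most $b$, and let $V\in\cC$ be arbitrary.
\begin{enumerate}
\item If $V$ and $W$ have the same HN types along $A_B$, then $m_B(V)\ge m_B(W)$.
\item In all cases, $m_B(V)\ge m_B(W)-C_B\,\Delta_{A'_B}(V,W)$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Choice of central charges.} Put $\gamma=g-1/b$ and $\gamma'=1/b-h$; both vanish on $B$. For $0\ne U\subsetneq B$ we have $\Hom(B,U)=0=\Hom(B/U,B)$. By \eqref{eq:gh}, this gives $g(U)\le0$ and $h(B/U)\le0$. So both $\gamma(U)$ and $\gamma'(U)$ are at most $-1/b$. Along the segment from $\gamma$ to $\gamma'$, then, $B$ has slope $0$ and each such $U$ has slope at most $-1/b^2$.

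Set
\[
\eta=\frac1{5\kappa b^2},\qquad\varepsilon=\frac{\eta}{2b^2}.
\]
The representation $B$ is stable for every central charge within distance $2\kappa\eta$ of the segment. In particular, if $\alpha$ is within $\eta$ of the segment, then $B$ is stable for $\alpha$, for $\alpha-\eta g$ and for $\alpha+\eta h$.

The segment has length at most $4\kappa$. By sampling it and perturbing the samples, we find $\alpha_0,\dots,\alpha_N$ with $N=O(\kappa^2b^4)$ such that:
\begin{itemize}
\item each $\alpha_i$ is within $\eta$ of the segment and satisfies $\alpha_i(B)=0$;
\item $\|\alpha_0-\gamma\|\le\eta$, $\|\alpha_N-\gamma'\|\le\eta$ and $\|\alpha_i-\alpha_{i-1}\|\le\varepsilon$;
\item each $\alpha_i$ gives distinct slopes to distinct thin vectors.
\end{itemize}
The last condition excludes finitely many hyperplanes. These are invariant under adding constants, so it is compatible with $\alpha_i(B)=0$. Since $\eta\le1/b$, we also have $\alpha_0\le g$ and $\alpha_N\ge-h$ at every vertex.

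Let $\Sigma$ be the finite set of all slopes $\mu_{\alpha_i}(d)$ of thin vectors. Choose $0<\lambda<\varepsilon$ with $\Sigma\cap[-\lambda,\lambda]=\{0\}$ and $\lambda+\varepsilon\notin\Sigma$. Then choose
\[
-\lambda=\lambda_{-1}<\lambda=\lambda_0<\lambda_1<\dots<\lambda_r=\lambda+\varepsilon
\]
outside $\Sigma$, with at most one element of $\Sigma$ between consecutive terms. Abbreviate $V(i,j)=V_{\alpha_i}^{>\lambda_j}$.

Let $A_B=\{g,-h,\alpha_0,\dots,\alpha_N\}$. Let $A'_B$ consist of $g$, $-h$ and the central charges required by Lemma~\ref{lem:gradient} for each $\theta=\alpha_i-\lambda_j$. We treat both assertions at once. In case (1), the symbols $\approx$ and $\gtrsim$ mean $=$ and $\ge$. In case (2), they allow an error of $\Delta_{A'_B}(V,W)$ times a constant independent of $V$ and $W$. In either case,
\begin{equation}\label{eq:close}
f_V(g)\approx f_W(g),\qquad f_V(-h)\approx f_W(-h),\qquad\dim V(i,j)_x\approx\dim W(i,j)_x.
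\end{equation}
Put $m=m_B(W)$, and define
\[
u_i(V)=\hom(B,V)-\hom(B,V(i,0)),\qquad v(V)=\hom(V,B)-\hom(V/V(N,-1),B).
\]
These functions are additive and non-negative, and they equal $1$ on $B$. So they are at least $m$ on $W$.

\medskip
\textbf{Step 1: the two ends.} Since $g\ge\alpha_0$, the weight $g$ is positive on all nonzero quotients of $V(0,0)$. So \eqref{eq:gh} gives $\hom(B,V(0,0))=g(V(0,0))$, and hence
\[
u_0(V)=f_V(g)-g(V(0,0)).
\]
Likewise $h\ge-\alpha_N$ is positive on all nonzero subrepresentations of $V/V(N,-1)$, which gives
\[
v(V)=f_V(-h)+h(V(N,-1)).
\]
The same formulas hold for $W$. By \eqref{eq:close}, we get $u_0(V)\gtrsim m$ and $v(V)\gtrsim m$.

\medskip
\textbf{Step 2: moving along the segment.} Fix $i\ge1$. By \eqref{eq:monotone}, $V(i,r)\subset V(i-1,0)$. Put $Y_j=V(i,j-1)/V(i,j)$ for $1\le j\le r$. Left exactness of $\Hom(B,-)$ gives
\begin{equation}\label{eq:loss}
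u_i(V)\ge u_{i-1}(V)-\sum_{j=1}^r\hom(B,Y_j).
\end{equation}
All nonzero subrepresentations of $Y_j$ have $\alpha_i$-slope at most $\lambda+\varepsilon<\eta/b^2$. By Lemma~\ref{lem:inject}, $\hom(B,Y_j)\le\dim(Y_j)_x$ for every $x$ in the support of $B$.

The corresponding quotient $W(i,j-1)/W(i,j)$ is a direct sum of layers of the thin summands of $W$. If it is nonzero, these layers all have the same dimension vector $d$, because at most one thin vector has its $\alpha_i$-slope between $\lambda_{j-1}$ and $\lambda_j$. We have $|d|\le b$, and $d\ne\udim B$ because $d$ has positive slope. So some $x$ in the support of $B$ has $d(x)=0$.

Thus $W(i,j-1)/W(i,j)$ always vanishes at some $x$ in the support of $B$. For this $x$, \eqref{eq:close} gives $\dim(Y_j)_x\approx0$. Substituting in \eqref{eq:loss} for $i=1,\dots,N$ yields $u_N(V)\gtrsim m$.

\medskip
\textbf{Step 3: composing.} Let $Y=V(N,-1)/V(N,0)$, and fix $x$ in the support of $B$. We first claim that $\dim Y_x\approx m$. Suppose a thin summand $T$ of $W$ has a layer of $\alpha_N$-slope in $[-\lambda,\lambda]$. That layer has dimension vector $\udim B$, so it is all of $T$. Then $g(T)=1$ gives a nonzero map $B\to T$. This map is injective, since $B$ is stable and $T$ is semistable of the same slope. So $T\simeq B$, and the claim follows from \eqref{eq:close}.

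Because $B$ is $\alpha_N$-stable of slope $0$, every map $B\to V$ lands in $V(N,-1)$, and every map $V\to B$ kills $V(N,0)$. The induced maps $B\to Y$ form a space of dimension $u_N(V)$. The induced maps $Y\to B$ form a space of dimension $v(V)$. By Lemma~\ref{lem:inject}, evaluation at $x$ embeds these spaces in $Y_x$ and $Y_x^*$ respectively. The pairing \eqref{eq:pairing} is the natural pairing between these two subspaces. Therefore
\[
m_B(V)\ge u_N(V)+v(V)-\dim Y_x\gtrsim m.\qedhere
\]
\end{proof}

\subsection{Recognition}
Theorem C is the special case of the next result supplied by Lemma~\ref{lem:intervals}.

\begin{theorem}\label{thm:recognition}
Let $\cE$ be a finite nonempty set of birigid representations. There are a finite set $A$ of central charges and a constant $C$ such that the following hold for every direct sum $W$ of members of $\cE$ and every $V\in\cC$.
\begin{enumerate}
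\item If $V$ and $W$ have the same HN types along $\bigcup_{B\in\cE}A_B$, then $V\simeq W$.
\item There are decompositions $V\simeq U\oplus V'$ and $W\simeq U\oplus W'$ with $|V'|+|W'|\le C\,\Delta_A(V,W)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $B\in\cE$ of maximal dimension, and write $W=B^m\oplus W_0$, where $W_0$ is a sum of the other members of $\cE$. In case (1), Proposition~\ref{prop:summand} gives $V\simeq B^m\oplus V_0$. By additivity, $V_0$ and $W_0$ again have the same HN types along the given central charges. We repeat this until nothing remains of $W$. At that point nothing remains of $V$, because an HN type determines the dimension vector.

For (2), we induct on the size of $\cE$, starting from the empty set. There $W=0$, and $A=\{1\}$ works because $f_V(1)=|V|$. In general, let $A_0$ work for $\cE\setminus\{B\}$, and put $A=A_0\cup A'_B$. By Proposition~\ref{prop:summand}, $V\simeq B^k\oplus V_0$ for some $k$ with $0\le m-k\le C_B\Delta_A(V,W)$. Additivity of support functions gives
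\[
\Delta_{A_0}(V_0,W_0)\le\Delta_A(V,W)+(m-k)\max_{\alpha\in A_0}f_B(\alpha).
\]
Apply the inductive hypothesis to $V_0$ and $W_0$. Then add $B^k$ to the common summand and $B^{m-k}$ to $W'$.
\end{proof}

\begin{rem}
Let $d(V,W)$ be the least total dimension of the kernels and cokernels in a zigzag of morphisms from $V$ to $W$; this is a path metric in the sense of \cite{BSS}. Passing to a subrepresentation or quotient of codimension $k$ changes $f(\alpha)$ by at most $k\|\alpha\|$. So $\Delta_A$ is always bounded by a multiple of $d$. Theorem~\ref{thm:recognition} gives the reverse bound as soon as one of the two modules is a sum of members of $\cE$.
\end{rem}

Interval-decomposability can be tested by computing multiplicities of summands \cite{ABENY}, but not by restricting to subgrids of bounded size \cite{BLO}. We obtain a characterisation of a different kind.

\begin{cor}\label{cor:criterion}
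The following are equivalent for a module $V$ on a 2-parameter grid:
\begin{enumerate}
\item $V$ is interval-decomposable;
\item every stable factor of $V$ is an interval module;
\item $\beta_V$ is supported on interval modules;
\item $f_V$ is a rational linear combination of the functions $f_{\Int[I]}$.
\end{enumerate}
\end{cor}
\begin{proof}
Indecomposable subquotients of interval modules are interval modules. So (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:barcode}. Corollary~\ref{cor:linear} shows that (3) implies (4). Under (4), there are $k\ge1$ and interval-decomposable modules $W,W'$ such that $V^k\oplus W$ and $W'$ have the same HN types. They are isomorphic by Theorem~\ref{thm:recognition}, and (1) follows from the Krull-Schmidt theorem.
\end{proof}

\section{HN types and the generalised rank invariant}\label{sec:gri}

Let $V$ be a module on the grid $[0,\ell_1]\times[0,\ell_2]$. Its \textbf{generalised rank} $\rk_IV$ over an interval $I$ is the rank of the canonical map $\varprojlim V|_I\to\varinjlim V|_I$ \cite{KM}.

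Define $V^\sharp$ on $[0,2\ell_1+1]\times[0,2\ell_2+1]$ by $V^\sharp_z=V_{\lfloor z/2\rfloor}$. Each point $z$ of the original grid becomes a cell with bottom corner $z^-=2z$ and top corner $z^+=2z+(1,1)$. If $V$ discretises a finitely presented module over $\bbR^2$, then $V^\sharp$ is simply its restriction to a finer grid. The HN types of $V^\sharp$ determine those of $V$, by using central charges supported on the points $z^-$.

\subsection{A formula for the generalised rank}
Keep the notation $a_i$ and $r_i$ from Section~\ref{sec:recognition}. Dually, list the maximal elements $b_1,\dots,b_q$ of $I$ from left to right, and put $m_j=b_j\wedge b_{j+1}\in I$. Define
\[
\alpha_I=\sum_{i=1}^p\delta_{a_i^-}-\sum_{i=1}^{p-1}\delta_{r_i^-},\qquad\omega_I=\sum_{j=1}^{q-1}\delta_{m_j^+}-\sum_{j=1}^q\delta_{b_j^+}.
\]
Theorem D says that the generalised rank measures the failure of $f_{V^\sharp}$ to be additive on this pair.

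\begin{theorem}\label{thm:gri}
For every $V$ we have $\rk_IV=f_{V^\sharp}(\alpha_I)+f_{V^\sharp}(\omega_I)-f_{V^\sharp}(\alpha_I+\omega_I)$.
\end{theorem}
\begin{proof}
We start from the description of limits and colimits by boundary zigzags, as in \cite{DKM,AL}. Suppressing structure maps from the notation, define
\begin{align*}
\partial&:\bigoplus_iV_{a_i}\to\bigoplus_iV_{r_i},&(\partial v)_i&=v_i-v_{i+1},\\
\partial'&:\bigoplus_jV_{m_j}\to\bigoplus_jV_{b_j},&(\partial'w)_j&=w_j-w_{j-1},
\end{align*}
with $w_0=w_q=0$. The $a_i$ below any point are consecutive, so each $v\in\ker\partial$ extends uniquely to a compatible family $(v(z))_{z\in I}$. Thus $\ker\partial=\varprojlim V|_I$, and dually $\coker\partial'=\varinjlim V|_I$.

Choose $j_0$ with $a_1\le b_{j_0}$, and let $\iota v$ be the image of $v_1$ in the summand $V_{b_{j_0}}$. The block matrix $\Phi(v,w)=(\partial v,\ \iota v+\partial'w)$ satisfies
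\[
\dim\ker\Phi=\dim\ker\partial+\dim\ker\partial'-\rk_IV.
\]
Now regard $\partial$, $\partial'$ and $\Phi$ as block matrices for $V^\sharp$, with summands placed at $a_i^-$, $r_i^-$, $m_j^+$ and $b_j^+$. Their weights are $\alpha_I$, $\omega_I$ and $\alpha_I+\omega_I$. By Lemma~\ref{lem:fei}, it suffices to show that each matrix is surjective on the subrepresentation generated by the components of its kernel elements. We do this for $\Phi$. Dropping $w$ and the $b_j$, or dropping $v$ and the $r_i$, gives the argument for the other two.

Let $U\subset V^\sharp$ be this subrepresentation, and let $J$ be the image of $\Phi$ on $U$. We claim that $m_j^+\le r_i^-$ never holds. Otherwise $m_j$ would be strictly below $r_i$ in both coordinates, and so would some $a_k\le m_j$. The first coordinate would then force $k\le i$, and the second would force $k>i$. This claim is the reason for subdividing.

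It follows that, as $(v,w)$ ranges over $\ker\Phi$, the space $U_{r_i^-}$ is spanned by the vectors $v(r_i)$. The space $U_{b_j^+}$ is spanned by the images of $v(b_j)$, $w_{j-1}$ and $w_j$. Write $[v]_j$, $[w_{j-1}]_j$ and $[w_j]_j$ for these images in the target summand at $b_j^+$. Fix $(v,w)\in\ker\Phi$; we show that all these spanning vectors lie in $J$.

First, $\Phi(v,0)=[v]_{j_0}$. The vector $v(m_j)$ lies in $U_{m_j^+}$, and $\Phi$ sends it to $[v]_j-[v]_{j+1}$. Hence every $[v]_j$ lies in $J$. Next, $\Phi$ sends $((v_1,\dots,v_i,0,\dots,0),0)$ to $v(r_i)+[v]_{j_0}$, so $v(r_i)\in J$.

Finally, $\Phi$ sends $w_j$ to $[w_j]_j-[w_j]_{j+1}$. The equation $\Phi(v,w)=0$ shows that $[w_j]_j-[w_{j-1}]_j$ is either $0$ or $-[v]_j$, so it also lies in $J$. Starting from $w_0=0$, induction on $j$ places all the $[w_j]_j$ and $[w_j]_{j+1}$ in $J$.
\end{proof}

\subsection{Comparison with other invariants}

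\begin{cor}
For a module $V$ on a 2-parameter grid, the HN types of $V^\sharp$ determine the generalised rank invariant of $V$. They also determine $\hom(\Int[I],V)$ and $\hom(V,\Int[I])$ for every interval $I$. If the grid contains a $3\times3$ grid, they are strictly finer than all these invariants combined.
\end{cor}
\begin{proof}
The first two statements follow from Theorem~\ref{thm:gri}, Lemma~\ref{lem:intervals} and \eqref{eq:gh}.

The central cross of a $3\times3$ grid is a full subposet of type $\widetilde{\mathbb D}_4$. Its infinitely many postprojective indecomposables are $\tau$-rigid. Left Kan extension is fully faithful and carries projective presentations to projective presentations. It therefore preserves indecomposability and the equality $\hom(X,X)=g(X)$. By Theorem~\ref{thm:matrix}, the HN types determine infinitely many linearly independent functions $\hom(X,-)$. So no finite list of additive integer-valued invariants determines the HN types.
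\end{proof}

Combining this with Corollary~\ref{cor:linear}, the rank decompositions of \cite{BOO}, the generalised persistence diagram of \cite{KM} and the interval $\Hom$ invariants of \cite{BBH,AENY} are all linear images of one HN barcode, that of $V^\sharp$.

\begin{rem}\label{rem:three}
Two parameters are essential. The six middle vertices of the cube $\{0,1\}^3$ form an interval $H$ whose Hasse graph is a hexagon. Let $V$ assign $\K^2$ to each of these vertices, the identity to five of the edges, and a nontrivial unipotent matrix to the sixth. Then $V$ is indecomposable.

An $\alpha$-series of $\Int[H]$ is given by a chain of up-closed subsets of $H$. The same subsets filter $V$, and the quotients are self-extensions of the stable factors of $\Int[H]$. So $V$ and $\Int[H]^2$ have the same HN barcode, and this remains true after any subdivision. However, they are not isomorphic, and their generalised ranks over $H$ are $0$ and $2$.
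\end{rem}

\begin{rem}
The bars of an HN barcode can vary in continuous families, as is unavoidable in wild type; the HN types are its discrete part. The proof of Theorem~\ref{thm:barcode} gives no polynomial bound on the number of bars, and we make no claim that the barcode is stable in a bottleneck distance. The constant in Theorem C(2) depends on the grid, and we do not know its true rate of growth.
\end{rem}

\end{document}
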